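\documentclass[a4paper,12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\Ka}{\operatorname{Ka}}
\newcommand{\Lie}{\operatorname{Lie}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A uniform construction of canonical metrics on mirrors of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

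\begin{document}

\maketitle

\begin{abstract}
A theorem of Stoppa realises the mirror map of a del Pezzo surface $X$, with a fixed Gorenstein toric degeneration, as a holomorphic map from arbitrarily large bounded domains in the complexified K\"ahler cone to separated moduli spaces of constant scalar curvature K\"ahler surfaces. We give a short proof which needs no case distinctions and no gluing. All the mirrors of $X$ are exhibited as small deformations of one smooth toric surface, and their metrics are obtained at once by moving its K\"ahler class. As a consequence, a single polarisation works over the whole complexified K\"ahler cone.\\
\textbf{MSC 2020:} 14J33, 32Q26 (Primary) 53C55 (Secondary)
\end{abstract}

\section{Introduction}

Mirror symmetry should exchange K\"ahler parameters with complex moduli. For a Fano manifold $X$ the complex moduli are those of a Landau-Ginzburg (LG) model, and to place them in a Hausdorff space one has to compactify the model and find a stable polarisation on it. Stoppa \cite{Stoppa} proposed to do this using constant scalar curvature K\"ahler (cscK) metrics. His main result, \cite{Stoppa}, Theorem 1.6, concerns del Pezzo surfaces, and our purpose is to give a simpler proof of it, in a stronger form. We do not discuss the separate, conditional statement for some threefolds in \cite{Stoppa}, Theorem 1.11.

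\subsection{Compactified toric LG models}\label{LGSec}

Fix a smooth del Pezzo surface $X$ and a Gorenstein toric del Pezzo degeneration of $X$, with reflexive fan polygon $\Delta$. We recall the construction of the mirror from Przyjalkowski \cite{Prz}, Section 3.

Let $T = (\C^*)^2$, with character lattice $M \subset M_{\R} \supset \Delta$ and dual lattice $N$. The lattice points $v_1, \ldots, v_d$ on the boundary of the polar polygon $\nabla \subset N_{\R}$ generate the rays of a smooth toric surface $Y$, the crepant resolution of the toric surface with fan polygon $\nabla$. Write $D_1, \ldots, D_d$ for its boundary curves, and set
\begin{equation*}
n_i = -K_Y \cdot D_i = D_i^2 + 2 \geq 0, \qquad n = \sum_i n_i.
\end{equation*}
We have $n_i > 0$ exactly when $v_i$ is a vertex of $\nabla$. In particular these $v_i$ span $N_{\R}$.

To a class $c_1(X) + H$, with $H \in H^2(X, \C)$, one attaches a Laurent polynomial $f_H$ with Newton polygon $\Delta$. Its coefficients along an edge of lattice length $r$ are, by definition, those of
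\begin{equation*}
c_0 \Big(1 + \frac{c_1}{c_0} s\Big) \cdots \Big(1 + \frac{c_r}{c_{r-1}} s\Big),
\end{equation*}
where each $c_j$ is the exponential of a linear function of $H$. Let $z_i$ be a toric coordinate on $D_i$, that is, one of the two primitive characters orthogonal to $v_i$. As a section of $-K_Y$, the polynomial $f_H$ thus vanishes on $D_i$ at the points
\begin{equation}\label{BasePoints}
z_i = t_{ij}(H) := -e^{\ell_{ij}(H)}, \qquad j = 1, \ldots, n_i,
\end{equation}
for certain linear functions $\ell_{ij}$. These points, which may coincide, form the base scheme of the pencil spanned by $f_H$ and $\sum_i D_i$.

For any $t = (t_{ij}) \in (\C^*)^n$, let $Z(t)$ be the surface obtained from $Y$ by blowing up the points $z_i = t_{ij}$ one after the other, each taken on the current strict transform of $D_i$. The \emph{compactified toric LG model} of $(X, H)$ is $Z(t(H))$. The pencil is free on it, and makes it a rational elliptic surface. Formula \eqref{BasePoints} is all that we need to know about $f_H$.

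\subsection{Maps of moduli spaces}

The target of the mirror map is supplied by the following result.

\begin{thm}[Fujiki-Schumacher \cite{FS}]\label{FSThm}
Polarised manifolds $(Z, L)$ which have no nonzero holomorphic vector fields and admit a cscK metric in $c_1(L)$ have a coarse moduli space $\mathfrak{M}$. It is a Hausdorff complex space, endowed with a Weil-Petersson K\"ahler form $\Omega_{WP}$.
\end{thm}

In particular, a holomorphic family of such polarised manifolds over a complex manifold has a holomorphic classifying map to $\mathfrak{M}$, along which $\Omega_{WP}$ pulls back to a $(1,1)$-form. The manifolds in question are $K$-stable by \cite{StoppaKst}.

\subsection{del Pezzo surfaces}

\begin{thm}\label{MainThm}
Fix a smooth del Pezzo surface $X$ and a Gorenstein toric del Pezzo degeneration of $X$. The compactified toric LG models $Z(t(H))$ form a holomorphic family over $H^2(X, \C)$, and have no nonzero holomorphic vector fields. The family carries a line bundle whose first Chern class contains a cscK metric on every fibre.

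Hence the mirror map is a holomorphic map
\begin{equation*}
\Theta\!: \Ka(X)_{\C} \to \mathfrak{M}_X
\end{equation*}
from the whole complexified K\"ahler cone to a Hausdorff coarse moduli space of cscK, and so $K$-stable, polarised rational elliptic surfaces. It endows $\Ka(X)_{\C}$ with the $(1,1)$-form $\Theta^*\Omega_{WP}$.
\end{thm}

Restricting $\Theta$ to any relatively compact neighbourhood $U$ of $c_1(X)$ gives \cite{Stoppa}, Theorem 1.6. There the polarisation and the moduli space are allowed to depend on $U$.

The argument in \cite{Stoppa}, Sections 2--13, goes through the sixteen reflexive polygons. For each one it selects an order of blowups, checks Chow stability of the centres, and applies gluing theorems of Arezzo-Pacard type \cite{AP}. The strata where base points collide are treated separately, and one has to know that the gluing estimates are uniform in the parameters.

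Our proof has three steps, which are the same for all $\Delta$ and all $H$.
\begin{itemize}
\item[$(1)$] We use $T$ to push the base points into the nodes of the boundary. This extends the family $Z(t)$ over a representation $V$ of $T$ whose weights lie in an open half-plane. The fibre $Z_0$ over the origin is toric, and all its boundary curves are negative (Section \ref{DegenerationSec}).
\item[$(2)$] Any such toric surface has a cscK class at which the Futaki invariant is a submersion. Its polygon is a triangle with slightly trimmed corners (Section \ref{ToricSec}).
\item[$(3)$] Near $Z_0$ the obstruction to the cscK equation is, to leading order, the Futaki invariant of $Z_0$ plus the moment map of $V$. We move the class so that the two terms can cancel on every orbit in $(\C^*)^n \subset V$ (Section \ref{DeformationSec}).
\end{itemize}
Besides Theorem \ref{FSThm} and standard elliptic theory, we rely on two general results, both stated below: Donaldson's existence criterion for toric surfaces, applied once to $Z_0$, and the moment map property of the scalar curvature.

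\begin{rmk}
The ideas behind these steps have the following sources. Degenerating an iterated blowup to a toric manifold along a one-parameter subgroup was used by S.~Zhang \cite{Zhang} for a different curvature problem. Step $(2)$ combines corner cutting, as in Donaldson \cite{DonCont}, with the integration over cones of Zhou and Zhu \cite{ZhouZhu}; nondegenerate Futaki invariants go back to LeBrun and Simanca \cite{LS}. The finite dimensional reduction in step $(3)$ follows Sz\'ekelyhidi \cite{Sze}; see Rollin and Tipler \cite{RT} for the toric case. The closest work is that of Sektnan and Tipler \cite{ST}, who vary the class and the complex structure together and show that the Futaki invariant of the central fibre governs existence, uniformly in certain families. Step $(3)$ is an instance of their principle, and we give a direct proof of the version we need.
\end{rmk}

\section{First step: a toric degeneration}\label{DegenerationSec}

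We will use the following standard fact several times. On a smooth complete toric surface, a holomorphic vector field tangent to all the boundary curves lies in $\Lie T$, because the logarithmic tangent bundle is trivial. Tangency is automatic along a curve of negative self-intersection.

\begin{prop}\label{DegenerationProp}
There are a diagonal representation $V = \C^n$ of $T$ and a smooth projective family $\cZ \to V$, obtained from $Y \times V$ by successively blowing up $T$-invariant sections, with the following properties.
\begin{itemize}
\item[$(i)$] The weights of $V$ span $M_{\R}$, and they are all positive on some $\xi \in N_{\R}$.
\item[$(ii)$] Let $V^{\circ}$ be the complement of the coordinate hyperplanes. There is an isomorphism $t\!: V^{\circ} \to (\C^*)^n$ such that the fibre $Z_b$ over $b \in V^{\circ}$ is $Z(t(b))$.
\item[$(iii)$] The fibre $Z_0$ is toric, and its boundary curves have negative self-intersection.
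\item[$(iv)$] The Kodaira-Spencer map $V \to H^1(Z_0, \mathcal{T}_{Z_0})$ at the origin is injective.
\end{itemize}
\end{prop}

\subsection{Construction of the family}

Number the rays so that $v_1, v_2$ are adjacent and $n_1 > 0$. Set $\xi = v_1 + \rho v_2$, with $\rho > n_2$ irrational. Of the two toric coordinates on $D_i$, let $z_i$ be the one whose weight $m_i \in M$ is positive on $\xi$. The affine line $A_i = \{z_i \neq \infty\} \subset D_i$ is the axis $\{g_i = 0\}$ of a toric chart with coordinates $(z_i, g_i)$.

Two distinct lines $A_i$, $A_j$ meet only if $v_i, v_j$ are adjacent with dual basis $m_j, m_i$, and then $\xi$ lies in the interior of the cone spanned by $v_i, v_j$. So the $A_i$ are disjoint, except that $A_1$ and $A_2$ are the two axes of the chart with coordinates $(x, y) = (z_1, z_2)$. To allow points on both axes to reach the origin, we bend the second axis.

Let $V$ have coordinates $t_{ij}$, for $1 \leq j \leq n_i$ and $(i,j) \neq (1,1)$, of weight $m_i$, and one more coordinate $\beta$, of weight $m_1 - n_2 m_2$. Set
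\begin{equation*}
Q(y) = \prod_{j=1}^{n_2} (y - t_{2j}), \qquad t_{11} = \beta\, Q(0),
\end{equation*}
and consider the $T$-invariant families of affine lines in $Y \times V$ given by
\begin{equation*}
\cA_2 = \{x = \beta\, Q(y)\} \subset \C^2 \times V, \qquad \cA_i = A_i \times V \quad (i \neq 2).
\end{equation*}
Each has fibre coordinate $z_i$, so we have invariant sections $p_{ij} = \{z_i = t_{ij}\} \subset \cA_i$. The $\cA_i$ are disjoint, except that $\cA_1$ and $\cA_2$ meet along $p_{11}$, transversally in each fibre.

Blow up $p_{11}$. This makes the strict transforms of all the $\cA_i$ disjoint. Then, for each $i$, blow up the remaining $p_{ij}$ in order of increasing $j$, each taken on the current strict transform of $\cA_i$, which is isomorphic to $\cA_i$. This defines $\cZ$. Every centre is a section of a smooth family, so $\cZ \to V$ is smooth and its fibres are the corresponding iterated blowups of $Y$.

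\begin{proof}[Proof of $(i)$--$(iii)$]
The weight of $\beta$ takes the value $\rho - n_2 > 0$ on $\xi$, and the other weights are positive by the choice of $m_i$. The weights have the same span as the $m_i$ with $n_i > 0$. This gives $(i)$.

The functions $t_{ij}$, including $t_{11}$, identify $V^{\circ}$ with $(\C^*)^n$. Over a point of $V^{\circ}$, the roots of $Q$ are nonzero, and at a root of multiplicity $k$ the curves $\{x = \beta Q(y)\}$ and $D_2$ have contact of order $k$. Blowing up that point $k$ times along either curve therefore gives the same surface. This gives $(ii)$.

Over $0$ all the centres are fixed by $T$, so $Z_0$ is toric. Each of its boundary curves is either exceptional over $Y$, or is the strict transform of some $D_i$ and has self-intersection at most $D_i^2 - n_i = -2$. This gives $(iii)$.
\end{proof}

\subsection{The Kodaira-Spencer map}

\begin{proof}[Proof of $(iv)$]
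Let $u \in V$ lie in the kernel, and denote derivatives at $0$ in the direction $u$ by a dot. Then $u$ lifts to a holomorphic section $\tilde{u}$ of $\mathcal{T}_{\cZ}|_{Z_0}$. Away from the exceptional curves we can write $\tilde{u} = (\theta, u)$, and $\theta$ extends to a vector field on $Y$ by Hartogs' theorem.

For $0 \leq k \leq n_i$ set
\begin{equation*}
G_{ik} = \frac{g_i}{\prod_{j \leq k} (z_i - t_{ij})} \quad (i \neq 2), \qquad
G_{2k} = \frac{x - \beta\, Q(y)}{y \prod_{j \leq k} (y - t_{2j})}.
\end{equation*}
Then $(z_i, G_{ik})$ are fibre coordinates on a chart $\C^2 \times V$ of the partial blowup along $p_{i1}, \ldots, p_{ik}$, preceded by $p_{11}$ if $i = 2$. The space $\cZ$ maps to this partial blowup, isomorphically near all but finitely many points of its central fibre. By Hartogs' theorem again, the function
\begin{equation}\label{KSFormula}
\tilde{u}(G_{ik}) = \theta(G_{ik}) + \frac{G_{ik}}{z_i} \sum_{j \leq k} \dot{t}_{ij} - \delta_{i2}\, \dot{\beta}\, z_2^{\,n_2 - k - 1}
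\end{equation}
is holomorphic in $(z_i, G_{ik}) \in \C^2$. Here $G_{ik} = g_i/z_i^{k + \delta_{i2}}$ on the central fibre.

Take $k = n_i$ and restrict \eqref{KSFormula} to $G_{ik} = 0$. We find that $\theta(g_i)|_{A_i}$ is divisible by $z_i^{n_i}$. So the normal component of $\theta$ along $D_i$ vanishes to order $n_i > D_i^2$ at a point, and is zero. Hence $\theta \in \Lie T$, and each $\theta(G_{ik})$ is a constant multiple of the monomial $G_{ik}$.

Now the same restriction, for $i = 2$, gives $\dot{\beta} = 0$. Holomorphicity of \eqref{KSFormula} then forces $\sum_{j \leq k} \dot{t}_{ij} = 0$ for all $i$ and $k$. Thus $u = 0$.
\end{proof}

\section{Second step: the central fibre}\label{ToricSec}

Let $K \subset T$ be the compact torus, with Lie algebra $N_{\R}$. The Futaki invariant $\Fut(\alpha) \in M_{\R}$ of a K\"ahler class $\alpha$ on a smooth complete toric surface is defined by
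\begin{equation*}
\langle \Fut(\alpha), \zeta \rangle = \int s(\omega)\, h_{\zeta}\, \omega^2, \qquad \zeta \in N_{\R}.
\end{equation*}
Here $\omega \in \alpha$ is any $K$-invariant K\"ahler form, $s(\omega)$ is its scalar curvature, and $h_{\zeta}$ is the Hamiltonian of $\zeta$ with mean zero. Let $P \subset M_{\R}$ be the moment polygon of $\alpha$, let $d\sigma$ be lattice length on $\partial P$, and set
\begin{equation*}
L_P(\psi) = \int_{\partial P} \psi\, d\sigma - \kappa_P \int_P \psi\, dx, \qquad \kappa_P = \frac{\sigma(\partial P)}{\operatorname{area}(P)}.
\end{equation*}
Up to a universal nonzero factor, $\Fut(\alpha)$ is the vector $L_P(x)$ (see \cite{DonToric}, Section 3).

\begin{thm}[Donaldson \cite{DonSurf}, Theorem 1]\label{DonThm}
If $L_P$ vanishes on affine functions and is positive on all other continuous convex functions on $P$, then $\alpha$ contains a $K$-invariant cscK metric. The class $\alpha$ need not be rational.
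\end{thm}

\begin{prop}\label{ToricProp}
Let $Z_0$ be a smooth complete toric surface whose boundary curves all have negative self-intersection. Then $\Aut_0(Z_0) = T$, and there is a class $\alpha_0$, containing a $K$-invariant cscK metric, at which $\Fut$ is a submersion.
\end{prop}

The first claim follows from the fact recalled at the start of Section \ref{DegenerationSec}. We prove the second in the rest of this Section.

\subsection{A map to $\PP^2$}

\begin{lemma}\label{HexagonLemma}
There is a toric birational morphism $\pi\!: Z_0 \to \PP^2$ which contracts a curve to each of the three fixed points.
\end{lemma}

\begin{proof}
Since $Z_0 \not\cong \PP^2$, it is an iterated toric blowup of a Hirzebruch surface (\cite{Fulton}, Section 2.5). So we may assume that $\pm(0,1)$ are rays. Their neighbours have first coordinate $\pm 1$. Write $(1, a')$, $-(1, c)$ for the neighbours of $(0,1)$, and $(1, a)$, $-(1, c')$ for those of $(0,-1)$.

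The two invariant fibres of the ruling are reducible, as no boundary curve has square zero. Hence $a < a'$ and $c < c'$. The curves given by $\pm(0,1)$ have self-intersections $c - a'$ and $a - c'$, so $c < a'$ and $a < c'$. Thus, for $j = \max(a, c)$, both $j$ and $j+1$ lie in $[a, a'] \cap [c, c']$.

Each lattice vector $(1, k)$ with $a \leq k \leq a'$ is a nonnegative integer combination of two adjacent rays with positive first coordinates, so it is one of them. The same holds for $-(1,k)$ with $c \leq k \leq c'$. The fan therefore contains the rays $(0,1)$, $(1,j)$, $-(1,j+1)$, which form a fan of $\PP^2$. It also contains their negatives, which subdivide its three cones.
\end{proof}

\subsection{The Futaki invariant}

Factor $\pi$ into $r$ blowups of fixed points, let $E_1, \ldots, E_r$ be the total transforms of the exceptional curves, and set
\begin{equation*}
\alpha(\eps) = \pi^* c_1(\PP^2) - \sum_j \eps_j [E_j], \qquad \eps \in \R^r.
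\end{equation*}
Positivity of $\alpha(\eps)$ on the curves contracted by $\pi$ defines a nonempty open cone $\mathcal{C} \subset \R^r_{>0}$. It is a product of three cones, one for each fixed point of $\PP^2$.

Let $P_0$ be the anticanonical triangle of $\PP^2$. Its vertices satisfy $q_1 + q_2 + q_3 = 0$, both $P_0$ and $\partial P_0$ have barycentre $0$, and $\kappa_{P_0} = 2$. For small $\eps \in \mathcal{C}$ the class $\alpha(\eps)$ is K\"ahler, and its polygon $P_{\eps}$ is obtained from $P_0$ by cutting off $r$ corners in turn. The $j$-th cut takes place within $O(|\eps|)$ of some $q_i$. It removes area $\eps_j^2/2$, and replaces two boundary segments of lattice length $\eps_j$ by one. Hence
\begin{equation*}
F(\eps) := L_{P_{\eps}}(x) = -\sum_{i=1}^3 a_i(\eps)\, q_i + O(|\eps|^2),
\end{equation*}
where $a_i(\eps)$ is the sum of the $\eps_j$ belonging to $q_i$. The vertices of $P_{\eps}$ are affine in $\eps$, so $F$ extends to a rational function which is regular at $0$.

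By Lemma \ref{HexagonLemma} none of the three sums $a_i$ is empty, so $dF_0$ is onto. Rescaling the three factors of $\mathcal{C}$, we find $e \in \mathcal{C}$ with $a_1(e) = a_2(e) = a_3(e)$, and so $dF_0(e) = 0$. The implicit function theorem gives a curve $\eps(\delta) = \delta e + O(\delta^2)$ in $F^{-1}(0)$. For small $\delta > 0$ it lies in $\mathcal{C}$. Thus $\alpha_0 := \alpha(\eps(\delta))$ is a K\"ahler class at which $\Fut$ vanishes and is a submersion.

\subsection{Stability of the polygon}

It remains to check the hypothesis of Theorem \ref{DonThm} for $P = P_{\eps(\delta)}$, with $\delta$ small. We know that $L_P$ vanishes on affine functions. So it is enough to consider a convex $\psi \geq 0$, not identically zero, with $\psi(0) = 0$. Then $\psi(\tau x) \leq \tau \psi(x)$ for $0 \leq \tau \leq 1$.

Each edge of $P$ lies on a line $\langle x, v \rangle = -\lambda$, where $v$ is its primitive inward normal. We have $\lambda = 1$ for the three long edges. The other edges have length $O(\delta)$ and $0 < \lambda \leq \Lambda$, with $\Lambda \geq 1$ independent of $\delta$. Set $\eta = 1/(3\Lambda)$, and let $S$ be the set of points $\tau x$ with $x$ on a short edge and $0 \leq \tau \leq 1 - \eta$.

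On the cone over an edge the area element is $\lambda \tau\, d\tau\, d\sigma$. Since $\int_0^1 \tau^2 d\tau = \frac13$ and $\Lambda \int_{1-\eta}^1 \tau^2 d\tau \leq \frac13$, we obtain
\begin{equation*}
\int_{P \setminus S} \psi\, dx \leq \frac{1}{3} \int_{\partial P} \psi\, d\sigma.
\end{equation*}
The set $S$ has area $O(\delta)$. As $P$ contains a fixed disc about $0$, each point of $S \subset (1-\eta)P$ is the centre of a disc in $P$ of radius independent of $\delta$. The value of $\psi$ at the centre is at most its mean on that disc. Therefore $\int_S \psi\, dx \leq C\delta \int_P \psi\, dx$, with $C$ independent of $\psi$ and $\delta$. Adding the two estimates gives
\begin{equation*}
L_P(\psi) \geq (3 - 3C\delta - \kappa_P) \int_P \psi\, dx.
\end{equation*}
This is positive for small $\delta$, because $\kappa_P \to 2$. Proposition \ref{ToricProp} is proved. \qed

\section{Third step: deformation theory}\label{DeformationSec}

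Let $\cZ \to V$ be the family of Proposition \ref{DegenerationProp}, and let $\omega \in \alpha_0$ be the cscK metric on $Z_0$ given by Proposition \ref{ToricProp}. Every class in $H^2(Z_0, \Z)$ comes from a $T$-linearised line bundle on $\cZ$, built from $\operatorname{Pic}(Y)$ and the exceptional divisors.

\begin{prop}\label{DeformationProp}
There is a line bundle $\cL$ on $\cZ$ such that $c_1(\cL|_{Z_b})$ contains a cscK metric for every $b \in V^{\circ}$.
\end{prop}

\subsection{Reduction to finite dimensions}

Trivialise $\cZ$ smoothly and $K$-equivariantly over a ball about $0 \in V$. This gives complex structures $J_b$ on the manifold underlying $Z_0$; we write $J = J_0$.

Using curvature forms of invariant Hermitian metrics, choose closed $K$-invariant $(1,1)$-forms $\gamma_{\alpha}$ on $\cZ$, linear in $\alpha \in H^2(Z_0, \R)$, with $[\gamma_{\alpha}|_{Z_0}] = \alpha$. Write $\omega = (\gamma_{\alpha_0} + dd^c \varphi_0)|_{Z_0}$ for a $K$-invariant function $\varphi_0$ on $\cZ$. For $(\alpha, b)$ near $(\alpha_0, 0)$, the restriction $\omega'_{\alpha, b}$ of $\gamma_{\alpha} + dd^c\varphi_0$ to $Z_b$ is a K\"ahler form in the class $\alpha$.

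Let $\fh$ be the space spanned by the constants and the Hamiltonians $h_{\zeta}$, $\zeta \in N_{\R}$, of the fixed form $\omega$. Since $\omega$ is cscK, the linearisation of $\varphi \mapsto s(\omega + dd^c\varphi)$ is a nonzero multiple of the Lichnerowicz operator. This is elliptic and self-adjoint, and its kernel is $\fh$ because $\Aut_0(Z_0) = T$. By the implicit function theorem in H\"older spaces, for $(\alpha, b)$ near $(\alpha_0, 0)$ there is a unique small $\varphi \perp \fh$ such that the $J_b$-K\"ahler form
\begin{equation*}
\omega_{\alpha, b} = \omega'_{\alpha, b} + dd^c_{J_b} \varphi
\end{equation*}
has scalar curvature $s_{\alpha, b} \in \fh$. This family is smooth by elliptic regularity, and $K$-equivariant by uniqueness. Define $\nu(\alpha, b) \in M_{\R}$ by
\begin{equation*}
\langle \nu(\alpha, b), \zeta \rangle = \int s_{\alpha, b}\, h_{\zeta}\, \omega^2.
\end{equation*}
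The map $\nu$ is smooth, $K$-invariant in $b$, and zero at $(\alpha_0, 0)$. Since $s_{\alpha, b} \in \fh$, we have
\begin{equation}\label{ScalBound}
s_{\alpha, b} = \text{constant} + O(|\nu(\alpha, b)|) \quad \text{in } C^1.
\end{equation}
In particular $\omega_{\alpha, b}$ is cscK whenever $\nu(\alpha, b) = 0$.

\subsection{The obstruction map}

We use the moment map property of the scalar curvature (Fujiki \cite{Fujiki}, Donaldson \cite{DonMoment}) in the following form. Along a smooth path of $\omega$-compatible complex structures $I$, and for any function $\phi$ with Hamiltonian field $X_{\phi}$,
\begin{equation}\label{MomentMap}
\frac{d}{d\tau} \int s(\omega, I)\, \phi\, \omega^2 = c\, \Omega\Big(L_{X_{\phi}} I, \frac{dI}{d\tau}\Big), \qquad \Omega(B, B') := \langle IB, B' \rangle_{L^2},
\end{equation}
where $c \neq 0$ is a universal constant. Write $b = \sum_w b_w$ for the weight decomposition of $b \in V$.

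\begin{lemma}\label{ExpansionLemma}
The map $\alpha \mapsto \nu(\alpha, 0)$ is a submersion at $\alpha_0$. Moreover, for some $K$-invariant Hermitian norm on $V$ and some fixed sign,
\begin{equation}\label{Expansion}
\nu(\alpha, b) = \nu(\alpha, 0) \pm \mu(b) + O\big((|\alpha - \alpha_0| + |b|)\, |b|^2\big), \qquad \mu(b) := \sum_w |b_w|^2\, w.
\end{equation}
\end{lemma}

\begin{proof}
Compute $\Fut(\alpha)$ using $\omega_{\alpha, 0}$. Its normalised Hamiltonians and volume form differ from those of $\omega$ by $O(|\alpha - \alpha_0|)$. So \eqref{ScalBound} gives $\Fut(\alpha) = \nu(\alpha, 0) + O(|\alpha - \alpha_0|^2)$, and the first claim follows from Proposition \ref{ToricProp}.

As $V$ has no zero weight, $K$-invariance shows that $\nu(\alpha, \cdot)$ has no linear term at $b = 0$, for any $\alpha$. By Taylor's theorem it remains to identify the quadratic term of $\nu(\alpha_0, \cdot)$.

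Moser's argument gives a smooth $K$-equivariant family of diffeomorphisms $\Psi_b$, with $\Psi_0 = \operatorname{id}$ and $\Psi_b^* \omega_{\alpha_0, b} = \omega$. Set $I_b = \Psi_b^* J_b$. By \eqref{ScalBound}, the function $s(\omega, I_b) = \Psi_b^* s_{\alpha_0, b}$ differs from its average, which is independent of $b$, by $O(|b|^2)$. For the same reason
\begin{equation}\label{NuMoment}
\langle \nu(\alpha_0, b), \zeta \rangle = \int s(\omega, I_b)\, h_{\zeta}\, \omega^2 + O(|b|^3).
\end{equation}
Let $W$ be the tangent space at $J$ to the $\omega$-compatible almost complex structures, a complex vector space under $B \mapsto JB$. Let $\dot{I}\!: V \to W$ be the derivative of $I_b$ at $0$. By equivariance, the Lie derivative of $I_b$ along $\zeta$ is, up to a fixed sign, its derivative in the direction $\zeta \cdot b = \sum_w \sqrt{-1}\, \langle w, \zeta \rangle b_w$. Integrating \eqref{MomentMap} along the segment from $0$ to $b$, we turn \eqref{NuMoment} into
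\begin{equation}\label{Quadratic}
\langle \nu(\alpha_0, b), \zeta \rangle = \pm \frac{c}{2}\, \Omega\big(\dot{I}(\zeta \cdot b), \dot{I}(b)\big) + O(|b|^3).
\end{equation}

Let $R \subset W$ be the image of the operator $\cD\phi = L_{X_{\phi}} J$ on real functions. The scalar curvature is stationary at $J$ along Hamiltonian flows and along the family $I_b$. So \eqref{MomentMap} shows that $R$ and $\dot{I}(V)$ are both orthogonal to $JR$. Since $\cD^*\cD$ is elliptic, we obtain an orthogonal splitting
\begin{equation*}
W = R \oplus JR \oplus W_0, \qquad \dot{I}(V) \subset R \oplus W_0,
\end{equation*}
with $W_0$ a complex subspace. Let $\Pi(u)$ be the $W_0$-component of $\dot{I}(u)$. Then
\begin{equation*}
\Omega(\dot{I}(u), \dot{I}(u')) = \Omega(\Pi(u), \Pi(u')).
\end{equation*}

The trivial deformations $L_X J$ which lie in $W$ are exactly the elements of $R \oplus JR$. Indeed $L_{JX} J = J L_X J$, which gives one inclusion. Conversely, if $L_X J \in W$ then $d\iota_X \omega$ has type $(1,1)$. The $dd^c$-lemma and $b_1(Z_0) = 0$ then give $X = X_{\phi} + J X_{\phi'}$ for some functions $\phi, \phi'$.

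Modulo trivial deformations, $\dot{I}$ is the Kodaira-Spencer map. Hence $\Pi$ is complex linear, and it is injective by Proposition \ref{DegenerationProp} $(iv)$. So $|u|^2 := \frac{|c|}{2} \|\Pi(u)\|^2_{L^2}$ defines a $K$-invariant Hermitian norm on $V$. Distinct weight spaces are orthogonal for such a norm, and \eqref{Quadratic} becomes $\nu(\alpha_0, b) = \pm \mu(b) + O(|b|^3)$.
\end{proof}

\subsection{Choice of the polarisation}

\begin{proof}[Proof of Proposition \ref{DeformationProp}]
Replacing $\nu$ by $-\nu$ if necessary, we take the sign in \eqref{Expansion} to be positive. Let $\Gamma \subset M_{\R}$ be the set of combinations $\sum_w \chi_w w$ of the weights with all $\chi_w > 0$. It is an open cone, since the weights span $M_{\R}$. For $b \in V^{\circ}$ and $\chi \in \Gamma$, the function on $N_{\R}$ given by
\begin{equation*}
\zeta \mapsto \sum_w \Big( \frac{1}{2} e^{2\langle w, \zeta \rangle} |b_w|^2 - \chi_w \langle w, \zeta \rangle \Big)
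\end{equation*}
is proper and has positive definite Hessian. Its unique critical point gives a point $b(\chi) \in T \cdot b$, depending continuously on $\chi$, with $\mu(b(\chi)) = \chi$. As all the weights are positive on $\xi$, we have
\begin{equation}\label{Uniform}
|b(\chi)|^2 \leq C \langle \chi, \xi \rangle,
\end{equation}
with $C$ \emph{independent of $b$}.

Fix a closed disc $\mathbb{D} \subset \Gamma$, with centre $\chi_0$ and radius $2r$. By the first part of Lemma \ref{ExpansionLemma} and the density of rational classes, for each small $\eps > 0$ there is a \emph{rational} class $\alpha$ with
\begin{equation*}
|\alpha - \alpha_0| = O(\eps), \qquad |\nu(\alpha, 0) + \eps \chi_0| \leq \eps r.
\end{equation*}
By \eqref{Uniform}, $|b(\eps\chi)| = O(\eps^{1/2})$ uniformly in $b \in V^{\circ}$ and $\chi \in \mathbb{D}$. So $\nu(\alpha, b(\eps\chi))$ is defined, and \eqref{Expansion} gives
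\begin{equation*}
\big| \eps^{-1} \nu(\alpha, b(\eps\chi)) - (\chi - \chi_0) \big| \leq r + O(\eps^{1/2}),
\end{equation*}
again uniformly. Fix $\eps$ so that the right hand side is at most $2r$. This also fixes $\alpha$.

For every $b \in V^{\circ}$, the continuous map $\chi \mapsto \chi - \eps^{-1} \nu(\alpha, b(\eps\chi))$ now sends $\mathbb{D}$ to itself. By Brouwer's theorem it has a fixed point. Thus $\nu(\alpha, b') = 0$ for some $b' \in T \cdot b$, and $Z_{b'}$ has a cscK metric in the class $\alpha$. Let $\cL$ be a $T$-linearised line bundle representing a positive multiple of $\alpha$. The action of $T$ identifies $(Z_b, \cL|_{Z_b})$ with $(Z_{b'}, \cL|_{Z_{b'}})$, and the claim follows.
\end{proof}

\subsection{The mirror map}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By \eqref{BasePoints}, $H \mapsto t(H)$ is a holomorphic map from $H^2(X, \C)$ to $(\C^*)^n \cong V^{\circ}$. Pull back $(\cZ, \cL)$ along it. By Propositions \ref{DegenerationProp} $(ii)$ and \ref{DeformationProp}, we obtain a polarised family whose fibres are the compactified toric LG models, and all of them are cscK.

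A holomorphic vector field on $Z(t)$ is tangent to the strict transforms of the $D_i$, which are $(-2)$-curves. So it descends to an element of $\Lie T$ acting on $Y$, which vanishes at the points blown up. An element of $\Lie T$ vanishing at a point of the open orbit in $D_i$ is a multiple of $v_i$. The $v_i$ with $n_i > 0$ span $N_{\R}$, so the field is zero.

Theorem \ref{FSThm} now gives a holomorphic classifying map $c_1(X) + H \mapsto [Z(t(H)), \cL] \in \mathfrak{M}$. Its image lies in the locally closed analytic subspace $\mathfrak{M}_X \subset \mathfrak{M}$ of rational surfaces $Z$ on which $|-K_Z|$ is a free pencil, that is, an elliptic fibration. The restriction of this map to $\Ka(X)_{\C}$ is $\Theta$.
\end{proof}

\section{The cubic surface}

We end with an illustration. For a cubic surface $X$ we have $Y = \PP^2$, with rays $v_1 = (1,0)$, $v_2 = (0,1)$, $v_3 = (-1,-1)$, and $n_1 = n_2 = n_3 = 3$. The weights of $V$ are $(-3,1)$, $(0,1)$, $(1,0)$, $(-1,1)$, with multiplicities $1, 2, 3, 3$. The fan of $Z_0$ has the nine further rays
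\begin{equation*}
(1,1),\, (2,1),\, (3,1); \qquad (1,2),\, (1,3),\, (1,4); \qquad (-1,0),\, (-2,-1),\, (-3,-2).
\end{equation*}
The rays $(1,0)$, $(1,1)$, $(-2,-1)$ define a morphism $\pi$ as in Lemma \ref{HexagonLemma}. Note that it differs from the blowdown $Z_0 \to Y$.

\begin{rmk}
For $H = 0$ the pencil is $|(x_0 + x_1 + x_2)^3, x_0 x_1 x_2|$. Its three base points are collinear, so their blowup contains a $(-2)$-curve. In Section 4.1 of the arXiv version of \cite{Stoppa} this blowup is identified with the del Pezzo surface of degree $6$, so that step of the argument there appears to need modification. The proof above covers this surface together with all the others.
\end{rmk}

\end{document}
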